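\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diver}{\operatorname{div}}
\newcommand{\cG}{\mathcal{G}}

\title[A Short Proof of the Hessian Estimate for $\sigma_2/\sigma_1$]
{A Short Proof of the Interior Hessian Estimate for Semi-convex Solutions of the
$\sigma_2/\sigma_1$ Equation with Lipschitz Right-Hand Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $u$ be a 2-convex, semi-convex solution of $\sigma_2(D^2u)/\sigma_1(D^2u)=f(x)$ in dimension $n\ge2$. Ji and Liang proved an interior Hessian estimate for $u$ that involves only the Lipschitz norm and a positive lower bound of $f$. We give a short proof of their theorem. The equation can be written as $(\Delta u-f)^2=|D^2u|^2+f^2$, and one use of the Cauchy--Schwarz inequality then shows that $(\Delta u-f+a)^{-1/3}$, for an explicit constant $a$, is a supersolution of a homogeneous linear equation in divergence form. After the Legendre--Lewy transform, the estimate follows from one application of the weak Harnack inequality. The method also improves the growth of the bound from quadratic exponential to linear exponential, which is optimal in dimension two.
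\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the interior $C^2$ estimate for the Hessian quotient equation
\begin{equation}\label{eq:main}
 \frac{\sigma_2(D^2u)}{\sigma_1(D^2u)}=f(x),
\end{equation}
where $f$ is positive and, in terms of the eigenvalues $\lambda_1,\ldots,\lambda_n$ of $D^2u$,
\[
 \sigma_1=\sum_i\lambda_i,\qquad \sigma_2=\sum_{i<j}\lambda_i\lambda_j .
\]
We say that $u$ is 2-convex when these eigenvalues lie everywhere in the G{\aa}rding cone $\Gamma_2=\{\sigma_1>0,\ \sigma_2>0\}$. Our purpose is to give a short proof of the following theorem of Ji--Liang \cite[Theorem 1.1]{JiLiang}.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $K>0$. Suppose that $f\in C^2(B_{10})$ has $\inf_{B_{10}}f>0$, and that $u\in C^4(B_{10})$ is a 2-convex solution of \eqref{eq:main} satisfying $D^2u\ge-KI$. Then
\[
 |D^2u(0)|\le C\bigl(n,K,\inf_{B_{10}}f,\|f\|_{C^{0,1}(B_{10})},\|u\|_{L^\infty(B_{10})}\bigr).
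\]
\end{theorem}

The argument in \cite{JiLiang} gives a bound of the form $\exp\bigl(C(1+\|Du\|_{L^\infty})^2\bigr)$. With one extra step, ours gives a linear exponent.

\begin{theorem}\label{thm:exp}
Under the hypotheses of Theorem \ref{thm:main},
\[
 |D^2u(0)|\le\exp\bigl(C(1+\|u\|_{L^\infty(B_{10})})\bigr),
\]
where $C$ depends only on $n$, $K$, $\inf_{B_{10}}f$ and $\|f\|_{C^{0,1}(B_{10})}$.
\end{theorem}

This growth rate is already attained by convex solutions with $n=2$ and $f=1$; see Remark \ref{rem:sharp}.

For the equation $\sigma_2(D^2u)=1$, interior Hessian estimates are due to Heinz \cite{Heinz} when $n=2$, to Warren--Yuan \cite{WY3} when $n=3$, and to Shankar--Yuan \cite{SY4} when $n=4$. In general dimensions, McGonagle--Song--Yuan \cite{MSY} treated almost convex solutions and Shankar--Yuan \cite{SYsemi} treated semi-convex ones. Li--Wu \cite{LiWu2} recently proved the estimate for all 2-convex solutions.

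For the quotient equation \eqref{eq:main}, Lu--Sroka \cite{LuSroka} reduced the case of constant $f$ to the $\sigma_2$ equation by a quadratic shift. With twice differentiable right-hand sides, semi-convex solutions were studied by Jiao--Sui \cite{JiaoSui} and, for $\sigma_k/\sigma_l$ with $k-l\in\{1,2\}$, by Dong--Zhang \cite{DongZhang}. For these quotients semi-convexity is unnecessary when $f$ is constant; see Li--Wu \cite{LiWuk} and the work of Qiu--Yan discussed there.

Lipschitz right-hand sides for the $\sigma_2$ equation were handled by Zhou \cite{Zhou} in dimension three and by Chen--Jian--Zhou \cite{CJZ} for convex solutions. Their idea is to keep the term $\Delta f$ in divergence form. Chen--Zhou--Zhu \cite{CZZ} have since reached H\"older right-hand sides. The quotient equation behaves differently: by \cite[Theorem 1.4]{JiLiang}, it has singular convex solutions with $f\in C^{0,\alpha}$ for every $\alpha\in(0,1)$.

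The proof of Theorem \ref{thm:main} in \cite{JiLiang} starts from a Jacobi inequality for $\log(\Delta u+a)$. This is obtained through a constrained minimization, two compactness arguments, and a coercivity estimate that removes the constraint. A mean value inequality in Legendre--Lewy coordinates then reduces the theorem to a bound for $\int\Delta u\,\log_+(\Delta u+a)$, which requires a Caccioppoli estimate and a further integration by parts. Liang \cite{Liang} follows the same plan for the scalar curvature equation. We keep the linearized operator, the shift, the divergence form and the change of variables used in \cite{JiLiang}, and we simplify the rest in two ways.

First, we replace $\Delta u$ by $W=\Delta u-f$. The equation says that $W$ is the Euclidean length of the pair $(D^2u,f)$. The Jacobi inequality therefore becomes a refined Kato inequality, which follows from the Cauchy--Schwarz inequality with no constraint to impose or remove.

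Second, we bound $v=(W+a)^{-1/3}$ from below instead of bounding a logarithm from above. The weak Harnack inequality asks only for a \emph{lower} bound on the integral of $v$ in the new coordinates. This bound is automatic, because the Jacobian of the change of variables is comparable to $W$. Thus no integral estimate of the Hessian is needed.

Both steps have precedents. For $\sigma_2=1$, Shankar--Yuan \cite{SYrigid} proved the shifted trace Jacobi inequality by a tangential projection argument. They also showed that $(\Delta u+a)^{-1/3}$ is superharmonic in Legendre--Lewy coordinates, and applied a weak Harnack inequality to it on the way to a H\"older estimate for the transformed Hessian. Uniform ellipticity in these coordinates goes back to Chang--Yuan \cite{ChangYuan}. Our use of the symmetry of $D^3u$ is in the spirit of the Kato inequality of Schoen--Simon--Yau \cite{SSY}; compare also the direction-dependent Jacobi inequality of Qiu--Yan \cite[Proposition 4.1]{QiuYan}. The last step parallels the derivation of the gradient estimate for minimal graphs from a Harnack inequality by Bombieri--Giusti \cite{BG}. It can also be read as a quantitative form of the constant rank argument in \cite{MSY}; see Sz\'ekelyhidi--Weinkove \cite{SW} for this point of view. The only result from the literature that our proofs use is the weak Harnack inequality for linear equations, stated as Lemma \ref{lem:harnack}.

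Section 2 rewrites the equation and records the sizes of the eigenvalues. Section 3 proves the Jacobi inequality, and Section 4 transfers it to Legendre--Lewy coordinates. Theorem \ref{thm:main} is proved in Section 5. Section 6, which is not needed for Theorem \ref{thm:main}, contains the proof of Theorem \ref{thm:exp} and the example showing its sharpness.

\section{Algebraic structure of the equation}

Equation \eqref{eq:main} is preserved when $u$ and $f$ are divided by the same positive constant. In Sections 2--4 we therefore take $u$ and $f$ as in Theorem \ref{thm:main} with
\begin{equation}\label{eq:half}
 D^2u\ge-\tfrac12I .
\end{equation}
Put $f_0=\inf_{B_{10}}f$. In these sections $C$ denotes positive constants depending only on $n$, $f_0$ and $\|f\|_{C^{0,1}(B_{10})}$, and $A\asymp B$ means $C^{-1}B\le A\le CB$. The symbol $|\cdot|$ is the Euclidean norm of a tensor. Set
\[
 W=\Delta u-f,\qquad G=WI-D^2u .
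\]
The equation reads $(\Delta u)^2-|D^2u|^2=2f\Delta u$. Since $\Delta u>0$, it gives $\Delta u\ge2f$, and hence
\begin{equation}\label{eq:norm}
 W^2=|D^2u|^2+f^2,\qquad W\ge f\ge f_0 .
\end{equation}
Order the eigenvalues of $D^2u$ as $\lambda_1\ge\cdots\ge\lambda_n$, and write
\[
 g_i=W-\lambda_i,\qquad \mu_i=1+\lambda_i\ge\tfrac12
\]
for the eigenvalues of $G$ and of $I+D^2u$. By \eqref{eq:norm}, we have $|\lambda_i|<W$, so that $0<g_i<2W$, and
\begin{equation}\label{eq:g}
 g_i\,(W+\lambda_i)=f^2+\sum_{j\ne i}\lambda_j^2 .
\end{equation}

\begin{lemma}[Sizes of the eigenvalues]\label{lem:spectral}
We have
\[
 \mu_1\asymp W,\quad g_1\asymp W^{-1},\qquad\text{and}\qquad
 \mu_i\asymp1,\quad g_i\asymp W\quad\text{for } i\ge2 .
\]
In particular, $J:=\det(I+D^2u)\asymp W$, and $\mu_i^2g_i\asymp W$ for every $i$.
\end{lemma}

\begin{proof}
From $W/n\le\Delta u/n\le\lambda_1<W$ and $W\ge f_0$ we get $\mu_1\asymp W$. All the $\mu_j$ are positive, so for $i\ge2$,
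\[
 \mu_1\mu_i\le\sigma_2(\mu)=\binom n2+(n-1+f)\Delta u\le CW .
\]
Hence $\mu_i\asymp1$. For $i=1$, the right-hand side of \eqref{eq:g} now lies between $f_0^2$ and $C$, which gives $g_1\asymp W^{-1}$. For $i\ge2$ it is at least $\lambda_1^2\ge W^2/n^2$, which gives $W/(2n^2)\le g_i<2W$.
\end{proof}

\section{Shifted Jacobi inequality}

We fix the shift $a=32/f_0^2$.

\begin{lemma}[Kato-type inequality]\label{lem:kato}
In $B_{10}$,
\[
 |D^3u|^2+3|Df|^2-|DW|^2\ge\frac43\,\frac{G\,DW\cdot DW}{W+a}.
\]
\end{lemma}

\begin{proof}
Rotate the coordinates so that $D^2u$ is diagonal at the given point, and put
\[
 Q_k=u_{kkk}^2+3\sum_{i\ne k}u_{iik}^2+3f_k^2 .
\]
The symmetry of $D^3u$ gives $\sum_kQ_k\le|D^3u|^2+3|Df|^2$. Differentiating \eqref{eq:norm} and applying the Cauchy--Schwarz inequality, we find
\begin{align*}
 (WW_k)^2&=\Bigl(\lambda_ku_{kkk}+\sum_{i\ne k}\lambda_iu_{iik}+ff_k\Bigr)^2\\
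 &\le\Bigl(\lambda_k^2+\frac13\sum_{i\ne k}\lambda_i^2+\frac13f^2\Bigr)Q_k
 =\frac{W^2+2\lambda_k^2}{3}\,Q_k .
\end{align*}
Equivalently,
\[
 Q_k-W_k^2\ge m_k\,g_kW_k^2,\qquad m_k:=\frac{2(W+\lambda_k)}{W^2+2\lambda_k^2}.
\]
If $W\ge2$, then $W+4\lambda_k\ge0$ by \eqref{eq:half}, and so
\[
 m_k-\frac4{3W}=\frac{2(W-\lambda_k)(W+4\lambda_k)}{3W(W^2+2\lambda_k^2)}\ge0 .
\]
If $W<2$, then $W+\lambda_k\ge f^2/g_k\ge f_0^2/4$ by \eqref{eq:g}, while $W^2+2\lambda_k^2\le12$. Hence $m_k\ge f_0^2/24=4/(3a)$. In both cases $m_k\ge\frac4{3(W+a)}$, and the lemma follows by summing over $k$.
\end{proof}

\begin{proposition}[Jacobi inequality in linear form]\label{prop:jacobi}
The function $v=(W+a)^{-1/3}$ satisfies
\begin{equation}\label{eq:jacobi}
 \diver(G\,Dv+bv)+c\cdot Dv+dv\le0\qquad\text{in }B_{10},
\end{equation}
where
\[
 b=\frac{(D^2u+fI)Df}{3(W+a)},\qquad c=2Df-4b,\qquad d=-\frac{4|Df|^2}{3(W+a)} .
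\]
Moreover, $|b|+|c|+|d|\le C$.
\end{proposition}

\begin{proof}
The bound on the coefficients follows from $|D^2u|+f\le2W$. Applying $\frac12\Delta$ to \eqref{eq:norm} gives
\begin{align*}
 \diver(W\,DW-f\,Df)&=|D^3u|^2+\sum_{i,j}u_{ij}(\Delta u)_{ij}\\
 &=|D^3u|^2-|D\Delta u|^2+\diver(D^2u\,D\Delta u).
\end{align*}
Substitute $D\Delta u=DW+Df$ and collect the divergence terms into the $C^1$ vector field
\[
 X=G\,DW-(D^2u+fI)Df=G\,DW-3(W+a)b .
\]
By Lemma \ref{lem:kato},
\begin{align*}
 \diver X&=|D^3u|^2-|DW+Df|^2\\
 &\ge\frac43\,\frac{G\,DW\cdot DW}{W+a}-2Df\cdot DW-4|Df|^2\\
 &=\frac43\,\frac{X\cdot DW}{W+a}-c\cdot DW-4|Df|^2 .
\end{align*}
The integrating factor $\rho=\frac13(W+a)^{-4/3}$ removes the first term on the last line:
\[
 \diver(\rho X)\ge-\rho\,c\cdot DW-4\rho|Df|^2 .
\]
Since $Dv=-\rho\,DW$ and $v=3(W+a)\rho$, the right-hand side equals $c\cdot Dv+dv$, and $\rho X=-(G\,Dv+bv)$. This is \eqref{eq:jacobi}.
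\end{proof}

\section{Legendre--Lewy transform and weak Harnack inequality}

Define
\[
 y=T(x)=x+Du(x).
\]
The matrix $DT=I+D^2u$ is symmetric and has determinant $J>0$. By \eqref{eq:half},
\begin{equation}\label{eq:monotone}
 \bigl(T(x)-T(z)\bigr)\cdot(x-z)\ge\tfrac12|x-z|^2\qquad\text{for }x,z\in B_{10}.
\end{equation}
Thus $T$ is a diffeomorphism of $B_{10}$ onto an open set $\Omega$. Let $v^*=v\circ T^{-1}\in C^2(\Omega)$.

\begin{proposition}[Transformed inequality]\label{prop:transform}
In the weak sense,
\begin{equation}\label{eq:transformed}
 \diver(\cG\,Dv^*+b^*v^*)+c^*\cdot Dv^*+d^*v^*\le0\qquad\text{in }\Omega,
\end{equation}
with continuous coefficients satisfying $C^{-1}I\le\cG\le CI$ and $|b^*|+|c^*|+|d^*|\le C$.
\end{proposition}

\begin{proof}
Let $0\le\phi\in C_c^1(\Omega)$. Testing \eqref{eq:jacobi} with $\varphi=\phi\circ T$ gives
\[
 \int_{B_{10}}\bigl[(G\,Dv+bv)\cdot D\varphi-(c\cdot Dv+dv)\varphi\bigr]\,dx\ge0 .
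\]
Now substitute $D\varphi=DT\,D_y\phi$, $Dv=DT\,D_yv^*$ and $dx=dy/J$. The result is the weak form of \eqref{eq:transformed} with the coefficients
\[
 \cG=\frac{DT\,G\,DT}{J},\qquad b^*=\frac{DT\,b}{J},\qquad
 c^*=\frac{DT\,c}{J},\qquad d^*=\frac dJ,
\]
evaluated at $T^{-1}(y)$. By Lemma \ref{lem:spectral}, the eigenvalues of $\cG$ are $\mu_i^2g_i/J\asymp1$, those of $DT/J$ are $\mu_i/J\le C$, and $1/J\le C$.
\end{proof}

We recall the weak Harnack inequality of Moser and Trudinger, in the form of \cite[Theorem 8.18]{GT} with $p=R=1$. It requires no sign condition on the lower order coefficients.

\begin{lemma}\label{lem:harnack}
Let the symmetric matrix $A$, the vectors $b,c$ and the scalar $d$ be measurable in $B_4\subset\mathbb R^n$, with $\Lambda^{-1}I\le A\le\Lambda I$ and $|b|+|c|+|d|\le\Lambda$. If $0\le w\in W^{1,2}(B_4)$ satisfies $\diver(A\,Dw+bw)+c\cdot Dw+dw\le0$ in the weak sense, then
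\[
 \int_{B_2}w\le C(n,\Lambda)\inf_{B_1}w .
\]
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $x\in B_9$ and $|e|=1$, semi-convexity gives $u(x+e)\ge u(x)+Du(x)\cdot e-K/2$. Hence
\begin{equation}\label{eq:gradient}
 |Du|\le2\|u\|_{L^\infty(B_{10})}+K/2\qquad\text{in }B_9 .
\end{equation}
Divide $u$ and $f$ by $2\|u\|_{L^\infty(B_{10})}+2K$. Then \eqref{eq:half} holds, and the constants of Sections 2--4 depend only on the quantities listed in the theorem. Moreover $|T(x)-x|<1$ in $B_9$, so
\[
 T(0)\in B_1,\qquad T(B_1)\subset B_2,\qquad \overline{B_4}\subset T(B_5).
\]
The last inclusion holds because the connected set $\overline{B_4}$ contains $T(0)$ and does not meet the boundary $T(\partial B_5)$ of $T(B_5)$.

By Proposition \ref{prop:transform} and Lemma \ref{lem:harnack},
\[
 \int_{B_1}vJ\,dx=\int_{T(B_1)}v^*\,dy\le\int_{B_2}v^*\,dy\le C\,v^*(T(0))=C\,v(0).
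\]
On the other hand, Lemma \ref{lem:spectral} gives the pointwise bound
\begin{equation}\label{eq:mass}
 vJ\asymp W^{2/3}\ge f_0^{2/3}.
\end{equation}
Therefore $v(0)\ge1/C$, and $|D^2u(0)|\le W(0)\le v(0)^{-3}\le C$. Undoing the normalization completes the proof.
\end{proof}

\section{Exponential growth of the bound}

To track the dependence on $\|u\|_{L^\infty}$, we normalize only $K$ and apply Lemma \ref{lem:harnack} along a segment. In this section $C$ depends only on the quantities listed in Theorem \ref{thm:exp}.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $N=\|u\|_{L^\infty(B_{10})}$. Divide $u$ and $f$ by $2K$ and subtract a linear function from $u$, so that \eqref{eq:half} holds and $T(0)=0$. By \eqref{eq:gradient},
\[
 L:=1+\sup_{B_1}|T|\le C(1+N).
\]
By \eqref{eq:monotone}, every $p\in T(B_1)$ is at distance greater than $4$ from $T(\partial B_9)$, so $\overline{B_4(p)}\subset\Omega$. Put $E(p)=\int_{B_2(p)}v^*$. Lemma \ref{lem:harnack} gives $E(0)\le Cv(0)$ and
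\begin{equation}\label{eq:chain}
 E(q)\le C\inf_{B_1(q)}v^*\le CE(p)\qquad\text{if }p,q\in T(B_1),\ |p-q|\le1 .
\end{equation}

Let $r=1/(4L)$, $z\in B_r$ and $y=T(z)$. Suppose that $T(x)=ty$ with $0\le t<1$. Applying \eqref{eq:monotone} to the pairs $(x,z)$ and $(x,0)$, we obtain
\[
 y\cdot x\le y\cdot z\le\tfrac14,\qquad \tfrac12|x|^2\le t\,y\cdot x\le\tfrac14 .
\]
Thus the segment from $0$ to $y$ does not meet $T(\partial B_1)$, and so it lies in $T(B_1)$. Its length is at most $L$, and iterating \eqref{eq:chain} along it yields $E(y)\le e^{CL}v(0)$.

The set $T(B_r)\subset B_L$ is covered by at most $CL^n$ balls $B_2(y)$ with $y\in T(B_r)$. Together with \eqref{eq:mass}, this gives
\[
 C^{-1}r^n\le\int_{B_r}vJ\,dx=\int_{T(B_r)}v^*\,dy\le CL^ne^{CL}v(0).
\]
Hence $|D^2u(0)|\le v(0)^{-3}\le e^{CL}$, which proves the theorem.
\end{proof}

\begin{remark}\label{rem:sharp}
The linear exponent is optimal when $n=2$, as it is for the Monge--Amp\`ere equation (see \cite{WY2}). For $L\ge1$, consider on $R=[-L,L]\times[-1,1]$ the function
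\[
 w(y)=\frac{y_2^2}{2}+\psi(y_1)\cos y_2,\qquad \psi(y_1)=\frac{\cosh y_1}{10\cosh L}\le\frac1{10}.
\]
Then $\Delta w=1$. Also $D^2w>0$, because $w_{11}\ge\psi/2$, $w_{22}\ge9/10$ and $|w_{12}|\le\psi$. Since $Dw(0)=0$ and $|Dw|>1/30$ on $\partial R$, the Legendre transform $\tilde u$ of $w$ is smooth and convex in $B_{1/30}$. There it satisfies $(\sigma_2/\sigma_1)(D^2\tilde u)=1/\Delta w=1$. From $|\tilde u(0)|\le1/10$ and $|D\tilde u|\le L+1$ we get $|\tilde u|\le L$. Therefore $u(x)=300^2\,\tilde u(x/300)$ is a convex solution of \eqref{eq:main} in $B_{10}$ with $f=1$, and
\[
 \|u\|_{L^\infty(B_{10})}\le300^2L,\qquad u_{11}(0)=10\cosh L\ge e^L .
\]
\end{remark}

\end{document}
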